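\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Pay Transparency and the Coase Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several uninformed workers bargain with one firm, which knows whether their output is high ($s''$) or low ($s'>0$). A single worker who can revise his demand quickly earns only $s'$: this is the Coase conjecture. I show that the conjecture extends to many workers if wages are secret, and also if entire negotiations are public, but that it can fail under the policy in between, which discloses agreed wages and leaves rejected demands private. Two identical workers can then sustain real delay and, when $s'$ is small, earn almost as much as they could with full commitment. I also find the exact boundary. Let $p$ be the probability of high output and let $a=s'/(s''-s')$. The conjecture holds for all numbers and sizes of workers and all wage-observation networks if and only if $p/(1-p)\le a e^{1+a}$.
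\end{abstract}

Pay transparency laws, and rules that require hospitals to post their negotiated rates, share a design. They reveal agreements and leave the negotiations behind them private. Their supporters expect the less informed side to gain. Theory has mostly pointed the other way, since a firm is less willing to grant a raise that everyone will see. In a two-period model, Valenzuela-Stookey (2020) shows that wage sharing raises the firm's information rents. He also shows that screening is \textit{complementary}: a firm that reveals its type to some workers loses less by revealing it to others.

This paper asks what these forces amount to when there is no last period and workers can revise their demands as often as they like. With one worker the answer is classical. Suppose that even the least productive firm gains from hiring him, which is known as the gap case. Each rejection makes the worker more pessimistic, and he soon prefers to settle for the low wage. The firm foresees this, so it never pays much more. With two types this happens in every equilibrium, whether or not strategies are stationary.

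It would be natural to expect that co-workers only reinforce this conclusion, because they give the firm a further reason to look unproductive. I show that they can overturn it. The reason is that a worker need not grow more pessimistic while he waits. By complementarity, the firm accepts only when both of two workers make serious demands at the same time. Each worker randomizes privately over when to do so. A worker whose demands have been rejected becomes discouraged and is more likely to settle for the low wage. If wages are disclosed, then seeing that a co-worker has \emph{not} settled is good news: he has probably not yet put the firm to the test. This can offset the bad news in one's own rejections forever. Delay is then credible, and a productive firm pays to avoid it.

The argument needs agreements to be visible and demands to be hidden, and Proposition \ref{prop:public} shows that the Coase conjecture holds at both extremes. The main result, Theorem \ref{thm:threshold}, gives the exact set of priors at which observing wages can defeat the conjecture. One direction is a bound on all equilibria for all networks. The other is a construction with two workers of different sizes. Theorem \ref{thm:identical} shows that the failure also occurs with identical workers, and that two such workers can approach the commitment payoff as the gap shrinks.

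These results concern what is possible in equilibrium. I do not claim that every equilibrium under transparency is non-Coasian, and I treat only two firm types.

\subsubsection*{Related literature}

The environment, the minimum-wage restriction and the idea of complementary screening come from Valenzuela-Stookey (2020). I replace his two periods of employment with a single contract negotiated over an infinite horizon, and I allow all mixed strategies. Cullen and Pakzad-Hurson (2023) find that transparency weakens workers' bargaining power. Fudenberg and Kreps (1987) and Kuvalekar and Sanktjohanser (2026) study one player who faces several opponents in wars of attrition with fixed stakes. In the latter paper a public concession to one opponent forces a concession to the other, as it does here. In Gu and Kuhn (1998), unions hold out to learn from other settlements.

The conjecture of Coase (1972) was proved for the gap case by Fudenberg, Levine and Tirole (1985) and by Gul, Sonnenschein and Wilson (1986). Ausubel and Deneckere (1989) showed that it fails without a gap, using Coasian play to punish deviations. I borrow that device. With a gap, delay or high prices can come from interdependent values (Deneckere and Liang, 2006), new arrivals or news (Fuchs and Skrzypacz, 2010; Daley and Green, 2020), outside options (Board and Pycia, 2014), or richer contracts (Brzustowski, Georgiadis-Harris and Szentes, 2023). None of these is present here. H\"orner and Vieille (2009) and Kaya and Liu (2015) compare public and private offers made by a sequence of short-lived players. Whitmeyer (2026) studies one seller of many goods, and his recursion on beliefs is close to the proof of Proposition \ref{prop:public}. Two ideas in my construction come from repeated games: an end date that is never common knowledge (Neyman, 1999), and indifference at every private history (Ely and V\"alim\"aki, 2002).

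Section \ref{sec:model} sets out the model and the two benchmarks. Section \ref{sec:eq} proves the general bound and builds the equilibrium. Section \ref{sec:het} shows that the two meet when workers may differ in size. Section \ref{sec:app} turns to identical workers and to policy. Appendix \ref{sec:free} removes two simplifying rules.

\section{A model with frequent offers}\label{sec:model}

There are $n$ workers and one firm. Worker $i$ supplies $\theta_i>0$ units of labor, with $\sum_i\theta_i=1$. (In the hospital application, $\theta_i$ is the size of an insurer.) The firm privately knows the output per unit, $s\in\{s',s''\}$, where $s''>s'>0$. The prior probability of $s''$ is $p\in(0,1)$.

In each round $t=0,1,\dots$, every worker who is still active privately demands a wage. The firm sees all the demands and accepts any subset. A worker hired at wage $w$ in round $t$ leaves the game with payoff $\delta^tw$ per unit, and the firm receives $\delta^t\theta_i(s-w)$. A negotiation that never ends yields zero.

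Information sharing is described by a directed network. If $i$ is linked to $j$, then at the end of each round $i$ learns whether $j$ was hired and at what wage. The network may be drawn at the outset from any distribution that is independent of $s$, and the players may have any information about it. The empty network is \textit{pay secrecy}. The complete network is \textit{pay transparency}. Rejected demands are not observed by other workers.

I impose two rules.
\begin{itemize}
\item[(R1)] Demands are at least $s'$, and a demand of $s'$ is always accepted. A worker who makes this demand \textit{pools}.
\item[(R2)] A worker who observes a wage above $s'$ is hired at $s''$ in the next round.
\end{itemize}
The first is the minimum-wage restriction, and it guarantees that a worker can always end his negotiation. The second is the complete-information outcome: the low type never accepts a demand above $s'$, so such a wage proves that the firm is the high type. The solution concept is perfect Bayesian equilibrium. The bounds in Propositions \ref{prop:public} and \ref{prop:bound} hold for all Nash equilibria.

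Choose units so that $s''-s'=1$, and write
\[
a=\frac{s'}{s''-s'},\qquad m_0=\frac{p}{1-p},\qquad h=1-\delta .
\]
Beliefs are expressed as odds of the high type. A demand of $a+g$ has \textit{premium} $g$, and leaves the high type $1-g$ per unit. A worker \textit{passes} by demanding premium $2$.

Fix the workers' strategies. The \textit{low path} is the play that results when the firm rejects every demand above $s'$. Let $T_i\le\infty$ be the round in which $i$ pools on the low path, and let $D=\sum_i\theta_i\E[1-\delta^{T_i}]$.

\begin{definition}
The \textbf{Coase conjecture holds} if $D\to0$ along every sequence of equilibria with $\delta\to1$.
\end{definition}

The high type can secure $1-D$, and each worker can secure $a$. So the workers' average payoff lies between $a$ and $a+pD$. The conjecture therefore implies that each worker's payoff tends to $s'$. It fails if their average payoff stays bounded above $s'$.

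\subsection{Preliminary observations}

The first observation is that the firm cannot mislead a worker. It can only keep him on the low path or reveal itself.

\begin{lemma}\label{lem:couple}
Fix the network and the workers' random draws. Whatever the firm does, worker $i$ is either hired above $s'$ by round $T_i$, or has the same outcome as on the low path.
\end{lemma}
\begin{proof}
I claim that a worker who is active at the start of round $t$ has $T_i\ge t$, and either has just seen a wage above $s'$ or has his low-path history. Suppose this holds up to round $t$, and let $i$ remain active after that round. By (R2) he began it with his low-path history, so $T_i>t$. Suppose he sees no wage above $s'$. Then nobody he observes has ever been hired above $s'$. By (R2), each of those workers has made his low-path demands so far, and so has pooled exactly as on the low path. Thus $i$ still has his low-path history. The claim follows by induction, and it implies the lemma.
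\end{proof}

Next consider the two extremes of disclosure. Let $C=(2+2m_0/a)^{1+2m_0/a}$.

\begin{proposition}\label{prop:public}
Under pay secrecy, and also when all demands and agreements are public, every equilibrium has $D+h\le Ch$. In both cases the Coase conjecture holds.
\end{proposition}
\begin{proof}
Let everything be public. Along the low path the common odds $m_t$ are non-increasing. Let $y_t$ be the expectation, given the history at the start of round $t$, of $\sum\theta_i(1-\delta^{T_i-t})$, where the sum is over active workers.

Suppose the high type first accepts a demand above $s'$ in round $u$, when the active workers have total size $\Theta$. By rejecting forever it could get at least $\Theta-h-y_{u+1}$ from them. So they receive at most $a\Theta+h+y_{u+1}$. Each worker active at $t$ can secure $a$. Summing these constraints, with weight $1$ on the low type and $m_t$ on the high type, gives
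\[
a\,y_t\le \E\Big[\sum_{u\ge t}(m_u-m_{u+1})(h+y_{u+1})\Big],
\]
where the expectation is along the low path and conditional on the history at $t$.

Let $Y(m)\le1$ be the essential supremum of $y_t$ over all rounds and histories with $m_t\le m$, taken to be zero if there are none. If $m_t\le m$, the rounds with $m_{u+1}>m-a/2$ carry total weight at most $a/2$, and the rest carry at most $m_0$. Hence
\[
aY(m)\le\tfrac a2\big(h+Y(m)\big)+m_0\big(h+Y(m-\tfrac a2)\big).
\]
It follows that $h+Y(m)\le(2+2m_0/a)(h+Y(m-a/2))$. Starting from $m_0$, the argument of $Y$ becomes negative after at most $1+2m_0/a$ steps. So $h+Y(m_0)\le Ch$.

Under secrecy the firm's payoff is additive and no worker sees another's outcome. Each negotiation is then a Nash equilibrium of the one-worker game, which is covered by the case above.
\end{proof}

I use one published fact. For every prior, the standard one-worker game has a perfect Bayesian equilibrium in which the worker never demands less than $s'$ and both types accept any demand up to $s'$ (Fudenberg, Levine and Tirole, 1985; Gul, Sonnenschein and Wilson, 1986; see Hart, 1989, for two types). It remains an equilibrium under (R1). Fix one for each value $m\in[0,m_0]$ of the odds. For $m\le a$, take the one in which the worker pools and the high type accepts exactly the premiums up to $h$.

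Apply Proposition \ref{prop:public} to the game that follows a rejection. It shows that in these equilibria, after any first demand,
\begin{equation}\label{eq:one}
\text{the high type gets at least }1-Ch,\quad\text{and the worker gets at most }a+Ch .
\end{equation}
A worker who passes gets at least $\delta a$.

\section{Equilibrium}\label{sec:eq}

\subsection{A bound for every network}

A rough calculation shows where the threshold comes from. Suppose the workers give up at a random time with hazard rate $\mu$. Suppose also that the high type foresees this time and settles $\ell$ earlier. With interest rate $r$, it will pay a premium of about $r\ell$. While bargaining continues, the odds of the high type are $m_0e^{-\mu\ell}$. Waiting is worthwhile if
\[
m_0e^{-\mu\ell}\mu\, r\ell\ \ge\ ra\,(1+m_0e^{-\mu\ell}).
\]
The most favorable value of $\mu\ell$ is $1+a$, and the condition becomes $m_0\ge ae^{1+a}$. The next result shows that no other pattern of play does better.

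\begin{proposition}\label{prop:bound}
If $m_0\le ae^{1+a}$, the Coase conjecture holds for every $n$, all sizes and every distribution of networks.
\end{proposition}
\begin{proof}
Fix an equilibrium. Against the high type, let worker $i$ be hired in round $\tau_i$ at wage $w_i$. Use the same network and workers' draws as for the low path, so that $\tau_i\le T_i$ by Lemma \ref{lem:couple}. Let $\E$ also average over workers with weights $\theta_i$, and drop the index $i$.

\textit{Step 1: two deviations.} A worker could pool in round $t$ if he is still bargaining. Therefore
\begin{equation}\label{eq:worker}
m_0\,\E\big[\one\{\tau\ge t\}(\delta^{\tau}w-a\delta^t)\big]\ \ge\ a\,\E(\delta^t-\delta^{T})^+ .
\end{equation}
The high type could reject all demands above $s'$ from round $t$ on. Wages above $s'$ would then arise only through (R2), along chains of distinct workers hired in consecutive rounds. These chains end before round $t+n$. A worker hired above $s'$ in round $u\ge t$ under this deviation is also hired above $s'$ by round $u$ in equilibrium. This follows by induction on $u$: he has $T_i\ge u$, and in equilibrium someone he observes is hired above $s'$ by round $u-1$. By Lemma \ref{lem:couple}, every worker with $\tau_i\ge t+n$ therefore has his low-path outcome under the deviation. Hence
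\begin{equation}\label{eq:firm}
\E\big[\one\{\tau\ge t\}\,\delta^{\tau}(1+a-w)\big]\ \ge\ \E\big[\one\{\tau\ge t+n\}\,\delta^{T}\big].
\end{equation}

\textit{Step 2: the limit.} Take equilibria with $\delta\to1$. Pass to a subsequence on which $(\delta^\tau,\delta^T)$ converges in distribution to $(X,Z)$, with $0\le Z\le X\le1$. Let $z\in(0,1)$ not be an atom of $X$, and choose $t$ so that $\delta^t\to z$. Then $\Pr(t\le\tau<t+n)\to0$. Eliminating $w$ between (\ref{eq:worker}) and (\ref{eq:firm}) and taking limits gives
\begin{equation}\label{eq:limit}
m_0\,\E\Big[\one\{X<z\}\big(X-Z-a(z-X)\big)\Big]\ \ge\ a\,\E(z-Z)^+ .
\end{equation}
It remains to show that $Z=1$ almost surely.

\textit{Step 3: a test function.} For an integer $k\ge1$ let $\psi(x)=(2/(1+x))^k$. This function is convex and decreasing, and for $x\in[0,1]$,
\[
\int_x^1\psi''(z)\,dz\le-\psi'(x),\qquad \int_x^1(z-x)\psi''(z)\,dz\ge\psi(x)-1-\tfrac k2 .
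\]
Multiply (\ref{eq:limit}) by $\psi''(z)$ and integrate. With $v=k(X-Z)/(1+X)$ we have $-(X-Z)\psi'(X)=v\psi(X)$, so
\begin{equation}\label{eq:test}
\E\big[a\psi(Z)-m_0(v-a)\psi(X)\big]\ \le\ a(1+m_0)(1+\tfrac k2).
\end{equation}
Now $\psi(Z)/\psi(X)=(1-v/k)^{-k}\ge e^{v+v^2/2k}$. Also $v-a\le e^{v-a-1}$, so the hypothesis gives $m_0(v-a)\le ae^v$. Thus when $v>a$,
\[
m_0(v-a)\psi(X)\le a\,e^{-a^2/2k}\,\psi(Z).
\]
The same inequality is trivial when $v\le a$. By (\ref{eq:test}),
\[
\E\,\psi(Z)\le\frac{(1+m_0)(1+k/2)}{1-e^{-a^2/2k}}=O(k^2).
\]
If $\Pr(Z<1)>0$, the left side would grow exponentially in $k$. So $Z=1$ almost surely.
\end{proof}

\subsection{A script for two workers}

For the rest of this section there are two workers, $i$ and $j$, under pay transparency. I describe a \textit{script} that they follow while both are active, starting from common odds $m\in(0,m_0]$. It gives each worker exactly $a$. Its purpose is to make delay credible.

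The following parameters are held fixed as $\delta\to1$. There is a number $\eta\in(0,1/8)$ and an integer $M\ge2$. For each worker there is an integer $\ell_i\ge0$, probabilities $0<\mu_i<\lambda_i<1$, and a fraction $\gamma_i\in\{1/M,\dots,(M-1)/M\}$. Let $\varepsilon=a\eta^2$ and $N=\lfloor\eta/h\rfloor$. Terms written $O(h)$ are uniform over histories.

Group the rounds into \textit{periods} of $N$ rounds. The last $2M$ rounds of a period are its \textit{session}. They form $M$ consecutive pairs, and the first round of each pair is a \textit{slot}. In each period one worker is the \textit{bidder} and the other is the \textit{gatekeeper}, and the roles alternate. Worker $i$ passes except as follows. All his draws are private and independent.
\begin{itemize}
\item As bidder, he picks one slot uniformly at random and makes a \textit{bid} in it. The premium of the bid is determined in Lemma \ref{lem:worker}.
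\item As gatekeeper, if he has never done so before, he \textit{opens} with probability $\mu_i$. To open is to pick $\gamma_iM$ slots uniformly at random and demand premium $\varepsilon$ in each.
\item The round after each of his bids is an \textit{exit date}. He does not pool before he has opened, nor at the first $\ell_i$ exit dates after opening. At each later exit date he pools with probability $\lambda_i$.
\end{itemize}
A \textit{match} is a slot that contains both a bid and an opening demand. The high type accepts both demands at a match, and otherwise rejects. The low type always rejects.

If $j$ pools and $i$ does not, then $i$ and the firm switch to the one-worker equilibrium. Its first demand is $i$'s current demand, and its prior is $i$'s posterior given that $j$ pooled. An unexpected exit leaves $i$'s belief unchanged. The resulting odds never exceed $m_0$, because the low type rejects whatever the high type rejects. So (\ref{eq:one}) applies.

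\subsection{Incentives}

A \textit{cycle} of worker $i$ runs from one of his exit dates, or from the start of the script, through his next bid. Define
\begin{equation}\label{eq:G}
Q_j=\frac{\lambda_j}{(\lambda_j-\mu_j)(1-\mu_j)^{\ell_j}},\qquad
G_i=a\,\frac{Q_j+m+m(1-\gamma_j)(Q_j-1)}{m(1-\gamma_i)\mu_j\gamma_j}.
\end{equation}
The next lemma is the heart of the construction. A bounded premium pays for the wait, however long the workers have already waited.

\begin{lemma}\label{lem:worker}
For $\delta$ near one, the bids can be chosen as functions of the bidder's own past demands so that the following hold at every history on the script.
\begin{enumerate}
\item[(a)] Worker $i$ is indifferent among all continuations that the script allows. His continuation payoff is $a$ at the start of each cycle.
\item[(b)] His continuation payoff is always at least $a$. It is at least $a+Ch$ if $j$ may pool in the current round or within the next $C/a$ rounds.
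\item[(c)] His bids have premiums between $\varepsilon$ and $2\eta e^{2\eta}G_i+O(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
While both are active, $i$ learns nothing but that fact. A plan for him is therefore just a sequence of demands. Fix such a sequence through the end of a cycle, and number the rounds of the cycle $0,\dots,R-1$. Then $R\le2N+2M$.

Let $\omega_t$ be the probability that both workers are active at the start of round $t$, given $i$'s demands. Scale probabilities so that at the start of the script the low type has weight $1$ and the high type has weight $m$. Let $A$ be the weight with which the bid in round $R-1$ is accepted. These weights depend on the timing of demands but not on the size of the bids.

\textit{Step 1: $\omega_0/A\le G_i/a$.} Suppose $j$ has had $c$ chances to open when the cycle starts. He has not opened with probability $W=(1-\mu_j)^c$. For $0\le d<c$, the probability that he opened $d$ exit dates ago and has not pooled is
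\[
W\mu_j(1-\mu_j)^{-d-1}(1-\lambda_j)^{(d-\ell_j)^+}.
\]
Since $\lambda_j>\mu_j$, the sum of these terms over all $d\ge0$ converges, and it equals $W(Q_j-1)$. So the low type contributes at most $WQ_j$ to $\omega_0$. An opening by $j$ meets $i$'s bid with probability $\gamma_j$. So the high type contributes at most $mW+m(1-\gamma_j)W(Q_j-1)$.

On the other hand, $i$ opens at most once, and his opening misses $j$'s bid with probability $1-\gamma_i$. A worker who has not opened never pools. Hence $A\ge mW(1-\gamma_i)\mu_j\gamma_j$, which gives the claim.

\textit{Step 2: the bid.} When the script ends, write $i$'s payoff as $a$ plus an excess. The excess is the premium if his demand is accepted. It lies in $[-ha,Ch]$ if $j$ pools, since $i$ is then passing. Let $e_t$ be the weighted excess in round $t$, and let
\[
S_t=\sum_{u<t}\delta^u\big(ha\,\omega_{u+1}-e_u\big).
\]
This is the cost of waiting so far, net of gains. If the bid has premium $g$ then $e_{R-1}=gA$. Choose $g$ so that $S_R=0$.

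The continuation payoff $V_t$ satisfies
\[
\omega_t(V_t-a)=e_t-ha\,\omega_{t+1}+\delta\omega_{t+1}(V_{t+1}-a).
\]
Summing over all later rounds, every complete cycle contributes zero. So $\delta^t\omega_t(V_t-a)=S_t$. Since $S_0=0$ and $S_t$ depends only on past demands, this proves (a).

\textit{Step 3: bounds.} In the first $N-2M$ rounds of a cycle there is no match and $j$ does not pool. So $S_t\ge0$ there. The total excess before the bid is at most $(\varepsilon+Ch)\omega_0$. Thus for $N-2M-C/a\le t\le R-1$ and small $h$,
\[
S_t\ge\omega_0\big(a(1-e^{-\eta})-\varepsilon-O(h)\big)\ge\tfrac12a\eta\,\omega_0 .
\]
This proves (b). It also gives $g\ge a\eta/2\ge\varepsilon$, because $g\omega_0\ge gA\ge S_{R-1}$. Finally, $S_R=0$ implies $\delta^{R-1}gA\le ha(R+1)\omega_0$. By Step 1, $g\le h(R+1)\delta^{-R}G_i\le2\eta e^{2\eta}G_i+O(h)$.
\end{proof}

Turn to the high type. It must be willing to accept at a match, and unwilling to accept one worker alone. These requirements correspond to the following conditions, the first for both orderings of $i$ and $j$:
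\begin{gather}
2\eta e^{2\eta}\theta_iG_i+a\eta^2<(1-\lambda_i)^{2\ell_j+1}\big(1-e^{-(2\ell_j+1)\eta}\big),\label{eq:C1}\\
2\eta\,(\ell_1+1/\mu_1+1/\lambda_1)<\min\{\theta_1,\theta_2\}.\label{eq:C2}
\end{gather}

\begin{lemma}\label{lem:firm}
Assume (\ref{eq:C1}) and (\ref{eq:C2}). For $\delta$ near one, the high type's acceptance rule is optimal whenever both workers have kept to the script. Its payoff $U$ at the start of the script satisfies $U\le\delta^{N-2M}$, and $U-\max\{\theta_1,\theta_2\}$ is positive and bounded away from zero.
\end{lemma}
\begin{proof}
Let $B=\ell_1+1/\mu_1+1/\lambda_1$. From any history, worker 1 pools within $2NB+O(1)$ rounds in expectation. By (\ref{eq:one}), rejecting until someone pools yields at least $1-2\eta B-O(h)$. By (\ref{eq:C2}) this exceeds $\max\{\theta_1,\theta_2\}$ by a fixed margin. Accepting one worker alone yields at most $\max\{\theta_1,\theta_2\}$, since the other then takes the whole surplus. Accepting a pass loses money. So rejection is optimal outside matches.

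It follows that the value of rejecting is at most $\E\delta^\zeta$, where $\zeta$ is the time until the next match or exit. In particular $U\le\delta^{N-2M}$.

Now consider a match at which $i$ bids and $j$ opens. Worker $j$ will not open again, and he will not pool before the session $2\ell_j+1$ periods later. Until then a match or exit requires $i$ to open or to pool. He has at most $2\ell_j+1$ chances to do so, each with conditional probability at most $\lambda_i$. The value of rejecting is therefore at most
\[
1-(1-\lambda_i)^{2\ell_j+1}\big(1-\delta^{(2\ell_j+1)N-2M}\big).
\]
Accepting both demands yields $1-\theta_ig-\theta_j\varepsilon$. For small $h$ this is larger, by Lemma \ref{lem:worker}(c) and (\ref{eq:C1}).
\end{proof}

The workers earn their premium before the script begins. A \textit{preamble} is a finite sequence of rounds with deterministic demands, all with premium at least $\varepsilon$, together with responses by the high type that leave odds $m$ after rejection. Its length may depend on $\delta$. Call it \textit{admissible} if, when it is followed by the script, these responses are optimal and each worker's continuation payoff is always at least $a$. From now on the script includes its preamble.

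\begin{lemma}\label{lem:off}
Assume (\ref{eq:C1}) and (\ref{eq:C2}). For $\delta$ near one, the script with any admissible preamble is the outcome of an equilibrium.
\end{lemma}
\begin{proof}
If exactly one worker, $i$, has made a demand off the script, let the firm reject everything until someone pools. Worker $j$ sees nothing and carries on. Worker $i$ plays a best reply. If both have left the script, the firm plays a best reply. Neither worker puts positive probability on that event.

Let $d$ be the number of rounds until $j$ may next pool. By (\ref{eq:one}), a worker who leaves or has left the script gets at most $\max\{a,\delta^d(a+Ch)\}$. This equals $a$ when $d\ge C/a$, because $\delta^{-d}\ge1+dh$. By Lemma \ref{lem:worker} and admissibility, leaving the script is never profitable.

Once off the script, let $i$ pool whenever $d\ge C/a$. In the remaining rounds his best reply is found by backward induction.\footnote{A demand above $s'$ matters only if $j$ pools in the same round. The best one is the first demand of the resulting one-worker equilibrium, or premium $h$ if the odds there are at most $a$.} So $i$ pools within $C/a+2M+1$ rounds unless $j$ pools first, and the high type gets $1-O(h)$ by rejecting. Accepting one demand yields at most $\max\{\theta_1,\theta_2\}$. Accepting both yields at most $1-\theta_j\varepsilon$. Rejection is therefore optimal.

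Lemma \ref{lem:firm} and admissibility cover the high type on the script. The low type can never earn more than zero, so it is optimal for it to reject.
\end{proof}

\begin{proposition}\label{prop:fail}
Suppose that for some $m\in(0,m_0)$ and some choice of $M$ and $(\ell_i,\mu_i,\lambda_i,\gamma_i)_{i=1,2}$,
\begin{equation}\label{eq:C0}
2\theta_iG_i<(2\ell_j+1)(1-\lambda_i)^{2\ell_j+1}\qquad\text{for both orderings of $i$ and $j$.}
\end{equation}
Then there is $c>0$ such that, for all $\delta$ near one, some equilibrium gives each worker at least $a+c$.
\end{proposition}
\begin{proof}
By (\ref{eq:C0}), conditions (\ref{eq:C1}) and (\ref{eq:C2}) hold for small $\eta$. Take $\eta$ small enough that also $1-e^{-\eta}>\varepsilon$. In round 0 let both workers demand premium $g_1=1-\delta U$, and start the script in round 1. By Lemma \ref{lem:firm}, $g_1\ge1-e^{-\eta}-O(h)$. The high type is indifferent between accepting both demands and rejecting both, and accepting only one is worse. Let it reject with probability $m/m_0$. Each worker then gets at least $\delta a+(m_0-m)g_1/(1+m_0)$. So the preamble is admissible, and Lemma \ref{lem:off} applies.
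\end{proof}

\section{Worker heterogeneity}\label{sec:het}

The calculation before Proposition \ref{prop:bound} treated the end of bargaining as a clock that the firm can see and the workers cannot. In the game, some worker must hold that clock, and he must be willing to wait after the firm has rejected him. This requires a high premium. If he is small, the firm can pay him that premium at almost no cost, and the bound is attained.

\begin{theorem}\label{thm:threshold}
The Coase conjecture holds for all numbers and sizes of workers and all networks if and only if
\[
\frac{p}{1-p}\ \le\ \frac{s'}{s''-s'}\,\exp\Big(\frac{s''}{s''-s'}\Big).
\]
If this inequality is violated, the conjecture fails under pay transparency with two workers whenever $\theta_1$ is small enough, and both workers can earn a payoff bounded above $s'$.
\end{theorem}
\begin{proof}
The inequality is $m_0\le ae^{1+a}$, so sufficiency is Proposition \ref{prop:bound}. Otherwise fix $m$ with $ae^{1+a}<m<m_0$. For a large integer $\ell$, let $M=\ell$ and
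\[
\begin{array}{llll}
\ell_1=\ell,&\mu_1=(1+a)/\ell,&\lambda_1=1/2,&\gamma_1=1-1/\ell,\\[2pt]
\ell_2=0,&\mu_2=1/(2\ell^2),&\lambda_2=1/\ell^2,&\gamma_2=1/\ell .
\end{array}
\]
As $\ell\to\infty$ we have $Q_1\to e^{1+a}$, and by (\ref{eq:G}),
\[
\frac{G_2}{\ell}\ \longrightarrow\ \frac{a(e^{1+a}+m)}{m(1+a)}.
\]
This limit is below one precisely because $m>ae^{1+a}$. For $i=2$, the right side of (\ref{eq:C0}) divided by $\ell$ tends to $2$. So we can fix $\ell$ such that (\ref{eq:C0}) holds for $i=2$ and every $\theta_2\le1$. For $i=1$ the condition reads $2\theta_1G_1<1/2$. Since $G_1$ does not depend on the sizes, this holds for small $\theta_1$. Now apply Proposition \ref{prop:fail}.
\end{proof}

A worker who could commit would screen the firm whenever $m_0>a$. Without commitment, screening at a real premium requires odds that are higher by the factor $e^{1+a}$.

\section{Application: pay transparency}\label{sec:app}

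Differences in size are needed in the construction only to reach the threshold. Suppose now that all workers are identical. If $ps''\ge s'$, then $ps''$ is the most they could earn on average even with commitment. Indeed, if the low type's discounted quantity of labor is $x$, it pays at most $s'x$ and the high type pays at most $s''-(s''-s')x$. The expected payment is at most $ps''-(ps''-s')x$.

\begin{theorem}\label{thm:identical}
Consider identical workers under pay transparency.
\begin{enumerate}
\item[(i)] If $64a/m_0+48a<1$, the Coase conjecture fails for every $n\ge2$.
\item[(ii)] Let $n=2$, and fix $p$, $s''$ and $\xi>0$. For every sufficiently small $s'>0$ and all $\delta$ near one, some equilibrium gives each worker at least $ps''-\xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M=2$, and for both workers let $\ell_i=0$, $\mu_i=1/4$ and $\lambda_i=\gamma_i=1/2$. Then $Q_i=2$ and $G_i=32a/m+24a$.

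(i) With $\theta_i=1/2$, condition (\ref{eq:C0}) is $G_i<1/2$. It holds for $m$ close to $m_0$. So Proposition \ref{prop:fail} gives the required equilibrium $\mathcal E$ for $n=2$. In $\mathcal E$ the high type earns $\delta U$ per unit, which is bounded above $1/2$.

Let $n\ge3$. While three or more workers are active, the two with the lowest indices pass and the rest pool. When exactly two are left, they start $\mathcal E$. If exactly one worker does not pool, he plays the one-worker equilibrium. If at least two do not pool and at most one of these fails to pass, the firm rejects. Otherwise it plays a best reply. An unexpected failure to pool is attributed to passing, so the odds remain $m_0$.

Rejection is optimal for the high type, since it yields at least $2\delta^3U/n$ and accepting one worker yields at most $1/n$. The two designated workers get at least $\delta(a+c)>a$, and cannot gain from a demand that is rejected. Any other worker who stays gets $\delta a<a$. So this is an equilibrium, and the average payoff is bounded above $a$.

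(ii) Fix $\kappa\in(0,m_0/2)$ and $x\in(0,1)$. Let $m=\kappa$ and $\eta=1/25$. Then (\ref{eq:C2}) holds, and (\ref{eq:C1}) holds for all small $a$. Choose integers $N_0$ with $\delta^{N_0}\to x$, and use the following preamble. In round $N_0$ both workers demand premium $g_1=1-\delta U$. In round 0 both demand premium $g_0=1-\delta^{N_0}(1-g_1)$. In between they pass.

At each joint demand the high type is indifferent between accepting both and rejecting both, and accepting one is worse. Let it mix so that the odds fall to $2\kappa$ after round 0 and to $\kappa$ after round $N_0$. In rounds $1,\dots,N_0$ a worker's continuation payoff is at least
\[
\delta^{N_0}\frac{\kappa g_1}{1+2\kappa}\ \ge\ \frac{x\kappa(1-e^{-\eta})}{1+2\kappa}-o(1).
\]
In round 0 it is at least
\[
\frac{(m_0-2\kappa)g_0}{1+m_0}\ \ge\ \big(p-2\kappa(1-p)\big)(1-x)-o(1).
\]
Both limits are positive and independent of $a$. So the preamble is admissible for small $a$, and Lemma \ref{lem:off} applies. To return to the original units, multiply by $s''-s'$. The claim follows by taking $\kappa$ and $x$ small, and then $s'$ small.
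\end{proof}

For example, let $s'=1$, $s''=120$ and $p=1/2$. In the frequent-offer limit a single worker earns $1$ in every equilibrium, and so do two workers under secrecy. Two workers who see each other's wages can earn more.

The results have three implications for policy. First, when offers are frequent, disclosing wages cannot lower workers' pay, because secrecy already holds them to $s'$. It can raise their pay as far as a union with commitment power would. Second, the effect of disclosure is not monotone. Publishing demands along with wages restores the Coasian outcome. Third, the gain to workers is not free. The average premium is at most $pD$, so it is always accompanied by delay at low-productivity firms.

I do not know whether identical workers can attain the threshold in Theorem \ref{thm:threshold}. The construction also relies on each worker knowing that he would see a co-worker's agreement, and I have not shown that the conjecture fails when he is unsure of this.

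\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Ausubel, L. and R. Deneckere (1989). Reputation in bargaining and durable goods monopoly. \textit{Econometrica} 57.

Board, S. and M. Pycia (2014). Outside options and the failure of the Coase conjecture. \textit{American Economic Review} 104.

Brzustowski, T., A. Georgiadis-Harris and B. Szentes (2023). Smart contracts and the Coase conjecture. \textit{American Economic Review} 113.

Coase, R. (1972). Durability and monopoly. \textit{Journal of Law and Economics} 15.

Cullen, Z. and B. Pakzad-Hurson (2023). Equilibrium effects of pay transparency. \textit{Econometrica} 91.

Daley, B. and B. Green (2020). Bargaining and news. \textit{American Economic Review} 110.

Deneckere, R. and M.-Y. Liang (2006). Bargaining with interdependent values. \textit{Econometrica} 74.

Ely, J. and J. V\"alim\"aki (2002). A robust folk theorem for the prisoner's dilemma. \textit{Journal of Economic Theory} 102.

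Fuchs, W. and A. Skrzypacz (2010). Bargaining with arrival of new traders. \textit{American Economic Review} 100.

Fudenberg, D. and D. Kreps (1987). Reputation in the simultaneous play of multiple opponents. \textit{Review of Economic Studies} 54.

Fudenberg, D., D. Levine and J. Tirole (1985). Infinite-horizon models of bargaining with one-sided incomplete information. In A. Roth (ed.), \textit{Game-Theoretic Models of Bargaining}. Cambridge University Press.

Gu, W. and P. Kuhn (1998). A theory of holdouts in wage bargaining. \textit{American Economic Review} 88.

Gul, F., H. Sonnenschein and R. Wilson (1986). Foundations of dynamic monopoly and the Coase conjecture. \textit{Journal of Economic Theory} 39.

Hart, O. (1989). Bargaining and strikes. \textit{Quarterly Journal of Economics} 104.

H\"orner, J. and N. Vieille (2009). Public vs.\ private offers in the market for lemons. \textit{Econometrica} 77.

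Kaya, A. and Q. Liu (2015). Transparency and price formation. \textit{Theoretical Economics} 10.

Kuvalekar, A. and A. Sanktjohanser (2026). Reputational spillovers. arXiv:2604.08616.

Neyman, A. (1999). Cooperation in repeated games when the number of stages is not commonly known. \textit{Econometrica} 67.

Valenzuela-Stookey, Q. (2020). Screening and information-sharing externalities. arXiv:2011.04013.

Whitmeyer, M. (2026). More goods means more commitment. arXiv:2610.18581.
\par\endgroup

\appendix
\section{Unrestricted bargaining}\label{sec:free}

The failure of the conjecture is not a product of (R1) and (R2). Drop both rules, so that workers may demand any non-negative wage and the firm may reject any demand.

\begin{proposition}
Fix $p$ and $s''$. For all sufficiently small $s'>0$, two identical workers under pay transparency can earn a payoff bounded above $s'$ as $\delta\to1$ in the unrestricted game.
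\end{proposition}
\begin{proof}
Use the parameters from the proof of Theorem \ref{thm:identical}, with $m=m_0/2$ and $\eta=1/25$, and the one-round preamble of Proposition \ref{prop:fail}. For small $a$ and $\delta$ near one, (\ref{eq:C1}) and (\ref{eq:C2}) hold, and every bid and opening demand has premium at most $0.01$.

Let both types accept any demand up to $s'$, and treat such a demand as pooling. A worker becomes \textit{convinced} if he sees a wage above $s'$, or if a demand of his up to $s'$ is rejected. A convinced worker is sure that the firm is the high type, and he demands $s''$ from then on. If he is alone, the high type accepts, which reproduces (R2).

No worker gains by demanding less than $s'$. The low type has no future rents, so accepting demands up to $s'$ is optimal for it. The high type gets at least $1-Ch$ per unit from a worker by accepting his pooling demand and gets nothing from him by rejecting it. Rejecting can raise its payoff from the other worker by at most $Ch$ per unit. So it accepts, which reproduces (R1).

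It remains to specify play when $i$ is convinced and $j$ is still active. Worker $j$ puts probability zero on this event, and $i$ believes that $j$ is on the script. Let the firm play a best reply, accepting $i$'s demand of $s''$ whenever it hires $j$.

The high type then accepts $j$'s next bid or opening demand. Accepting yields at least $0.99$ per unit from $j$. After a rejection, $j$ pools at once with probability at most $1/2$, and otherwise does nothing for $N-2M$ rounds. So rejecting yields at most $(1+e^{-\eta})/2+O(h)<0.99$ per unit.

Since $j$ bids at least once every $2N+2M$ rounds, demanding $s''$ gives $i$ at least $0.92(1+a)$. The same fact shows that waiting gives the high type at least $0.9$ per unit from $j$. While $j$ is passing, the firm therefore accepts $i$ alone only at a premium of at most $0.1$. This is worse for $i$ than waiting. In the other rounds $i$ is hired at $s''$ anyway, and a higher demand would only delay this. So demanding $s''$ is optimal, and the strategies form an equilibrium.
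\end{proof}

\end{document}
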